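# A residue proof of the ultradifferentiable Joris theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenning, Rainer and Schindl proved that $f$ belongs to an ultradifferentiable class whenever $f^j$ and $f^{j+1}$ do, provided the class is defined by a regular weight matrix of moderate growth. We give a short, self-contained proof. It covers all dimensions, Roumieu and Beurling type, and quasianalytic and non-quasianalytic classes at once. The key is an inequality for the coefficients of a formal power series, obtained from one application of the residue theorem. Joris's theorem for smooth functions is proved along the way.

## 1. Introduction

### The theorem

Let $\mathfrak M$ be a nonempty family of positive sequences $M=(M_k)_{k\ge0}$, totally ordered by the pointwise order. We write $m_k=M_k/k!$, and likewise $n_k=N_k/k!$ and $\ell_k=L_k/k!$. Let $U\subseteq\mathbb R^d$ be open. For a smooth function $f:U\to\mathbb C$ and an open set $V\Subset U$, consider the estimate
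$$
|\partial^\alpha f(x)|\le A\,\sigma^{|\alpha|}M_{|\alpha|}\qquad(x\in V,\ \alpha\in\mathbb N^d). \tag{1}
$$
The *Roumieu class* $\mathcal E^{\{\mathfrak M\}}(U)$ consists of those $f$ such that, for every $V$, (1) holds with some $M\in\mathfrak M$ and some $\sigma,A>0$. The *Beurling class* $\mathcal E^{(\mathfrak M)}(U)$ consists of those $f$ such that, for every $V$, every $M\in\mathfrak M$ and every $\sigma>0$, (1) holds with some $A$. Square brackets stand for either type.

Write $M\rightsquigarrow N$ if there is a constant $C$ with
$$
m_i^{1/i}\le C\,n_k^{1/k}\qquad\text{whenever }1\le i\le 2k .
$$
Our only hypothesis on the weights is the following.

**$(\ast)$** In the Roumieu case, for every $M\in\mathfrak M$ there is $N\in\mathfrak M$ with $M\rightsquigarrow N$. In the Beurling case, for every $N\in\mathfrak M$ there is $M\in\mathfrak M$ with $M\rightsquigarrow N$.

**Theorem.** *Assume $(\ast)$. Let $j\ge1$ be an integer and let $f:U\to\mathbb C$ be any function. If $f^j,f^{j+1}\in\mathcal E^{[\mathfrak M]}(U)$, then $f\in\mathcal E^{[\mathfrak M]}(U)$.*

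Every [regular] weight matrix of [moderate growth] in the sense of [NRS1] satisfies $(\ast)$. We recall these notions and check this in Section 5. So the Theorem contains the main theorem of that paper [NRS1, Theorems 4.2 and 4.3], and also its later extension to all dimensions [NRS2, Theorem 1.1]. Those classes are algebras, so $j,j+1$ may be replaced there by any two coprime exponents.

### Previous proofs

Joris [J] proved the statement for $C^\infty$; see [DKP] for complex-valued functions. Amemiya and Masuda [AM] gave a short ring-theoretic proof in the $C^\infty$ case. In 2018 the MathOverflow contributor fedja [F] found a proof by holomorphic approximation. Thilliez [T] adapted it to Denjoy–Carleman classes of Roumieu type with moderate growth.

Nenning, Rainer and Schindl [NRS1] extended Thilliez's method to weight matrices in dimension one, and reached several classes in higher dimensions by reduction arguments. In [NRS2] they treated all dimensions, and even Banach spaces, by making the one-dimensional estimates uniform over lines.

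The proof in [NRS2] is the simplest one I know at this level of generality. Like those in [T] and [NRS1], it has five stages:

1. construct almost analytic extensions of $f^j$ and $f^{j+1}$ (for weight matrices this is quoted from [FNRS]);
2. solve a $\bar\partial$-problem to get holomorphic approximants on thin ellipses;
3. use the three lines theorem to carry their approximate algebraic relation off the real axis;
4. regularize their quotient and correct it by a second $\bar\partial$-problem, using an $L^2$ estimate on sublevel sets;
5. recover the regularity of $f$ from an inverse approximation theorem.

It also takes Joris's theorem as an input.

### What is new

We replace all five stages by Lemma 1. It bounds the $k$-th derivative of $f$ at a point by the derivatives of $f^j$ and $f^{j+1}$ of order less than $j(j+1)(k+1)$ **at the same point**, with an explicit constant. To my knowledge this inequality and the resulting proof are new.

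The proof of the lemma involves only polynomials and their quotients. We use no extension theorem, $\bar\partial$-equation or approximation theorem, and neither Joris's theorem nor Boman's theorem on testing along curves. Hypothesis $(\ast)$ is weaker than that of [NRS1, NRS2], since it requires neither log-convexity nor $m_k^{1/k}\to\infty$. The point of this note, however, is the proof.

Several ideas are borrowed. The use of an approximate identity $H^j\approx G^{j+1}$ in the complex domain, to make $H$ small where $G$ is small, is fedja's. The choice of $t$ in Lemma 1 is the area argument behind Sard's lemma. Separating flat from non-flat points, as in Lemma 2, is classical in this subject. Restriction to lines combined with polarization is used in [NRS2].

## 2. The coefficient inequality

For a formal power series $P=\sum c_iz^i$, put $\|P\|_q=\sum_{i<q}|c_i|$.

**Lemma 1.** *Let $j\ge1$, $k\ge0$ and $q=j(j+1)(k+1)$. Every $F=\sum a_iz^i\in\mathbb C[[z]]$ satisfies*
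$$
|a_k|\le 19\,q\,\max\Big\{\|F^j\|_q^{1/j},\ \|F^{j+1}\|_q^{1/(j+1)}\Big\}.
$$

*Proof.* Both sides are continuous in $(a_0,\dots,a_{q-1})$ and positively homogeneous of degree one. So we may assume that $a_0\ne0$ and that the maximum equals $1$.

Let $G$ and $H$ be the truncations of $F^j$ and $F^{j+1}$ to degrees less than $q$. Then $|G|,|H|\le1$ on the closed unit disc, and the polynomial $H^j-G^{j+1}$ is divisible by $z^q$. By the maximum principle,
$$
|H(z)|^j\le |G(z)|^{j+1}+2|z|^q\qquad(|z|\le1). \tag{2}
$$

We now perturb the denominator of $H/G$. Put $p=j(k+1)$ and
$$
R(z)=\frac{G(z)+3z^q}{z^p},\qquad S=\{z:\ 0<|z|<1,\ |R'(z)|<1\}.
$$
The area of $R(S)$ is at most $\iint_S|R'|^2<\pi$. Hence there is $t\in\mathbb C$ with $|t|<1$ and $t\notin R(S)$. Define
$$
Q(z)=z^p\,(R(z)-t)=G(z)+3z^q-tz^p .
$$
This polynomial has degree $q$. It satisfies $Q(0)=a_0^j\ne0$, and $|Q|\ge1$ on the unit circle. Since $QF\equiv H \pmod{z^p}$ and $p>k$, the rational function
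$$
\Phi(z)=\frac{H(z)}{z^{k+1}Q(z)}
$$
has residue $a_k$ at $0$.

Let $\zeta$ be a zero of $Q$ in the open unit disc. Then $\zeta\neq0$ and $R(\zeta)=t$, so $\zeta\notin S$. Therefore
$$
|Q'(\zeta)|=|\zeta|^p\,|R'(\zeta)|\ge|\zeta|^p ,
$$
and in particular the zero is simple. Also $|G(\zeta)|=|t\zeta^p-3\zeta^q|\le4|\zeta|^p$. Since $q=(j+1)p=j(p+k+1)$, inequality (2) gives
$$
|H(\zeta)|\le(4^{j+1}+2)^{1/j}\,|\zeta|^{q/j}\le18\,|\zeta|^{p+k+1}.
$$
So the residue of $\Phi$ at $\zeta$, which is $H(\zeta)/(\zeta^{k+1}Q'(\zeta))$, has modulus at most $18$.

Finally, $|\Phi|\le1$ on the unit circle, so the sum of all residues of $\Phi$ in the disc has modulus at most $1$. There are at most $q$ zeros $\zeta$. Hence $|a_k|\le1+18q\le19q$. ∎

Suppose that $f$ is smooth near $x\in\mathbb R$, and let $r>0$. Applying Lemma 1 to the formal Taylor series of $y\mapsto f(x+ry)$ at $0$ gives, with $q=j(j+1)(k+1)$,
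$$
\frac{|f^{(k)}(x)|}{k!}\,r^k\ \le\ 19\,q\max_{\nu\in\{j,\,j+1\}}\Bigg(\sum_{i<q}\frac{|(f^\nu)^{(i)}(x)|}{i!}\,r^i\Bigg)^{1/\nu}. \tag{3}
$$

## 3. Smoothness

From now on write $g=f^j$ and $h=f^{j+1}$. In any dimension, if $g$ and $h$ are continuous, then so is $f$. Indeed, $f=h/g$ where $g\neq0$, and $|f|=|g|^{1/j}$ everywhere.

**Lemma 2 (Joris).** *Let $I\subseteq\mathbb R$ be open and let $f:I\to\mathbb C$. If $g$ and $h$ are smooth, then so is $f$.*

*Proof.* Let $Z$ be the set of points at which the Taylor series of $g$ is zero. It is closed in $I$.

Let $x_0\notin Z$. Then $g=(x-x_0)^au$ with an integer $a\ge0$ and a smooth function $u$ such that $u(x_0)\ne0$. Since $h=fg=O(|x-x_0|^a)$, we also have $h=(x-x_0)^aw$ with $w$ smooth. By continuity, $f=w/u$ near $x_0$. Thus $f$ is smooth on $I\setminus Z$.

Define $f_k=f^{(k)}$ on $I\setminus Z$ and $f_k=0$ on $Z$, so that $f_0=f$. Let $x_0\in Z$. Then $g$ and $h=fg$ vanish to infinite order at $x_0$. So each of their derivatives is $O(|x-x_0|^b)$ for every $b$. Applying (3) with $r=1$ at the points $x\notin Z$, we get $f_k(x)=O(|x-x_0|^2)$ as $x\to x_0$. Hence $f_k'(x_0)=0=f_{k+1}(x_0)$.

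Thus $f_k'=f_{k+1}$ on all of $I$ for every $k$, and $f$ is smooth. ∎

The next fact is standard and is needed only when $d>1$. Write $\partial_v^kf(x)=\frac{d^k}{dy^k}f(x+yv)\big|_{y=0}$ and $|v|_1=\sum|v_i|$.

**Lemma 3.** *Let $f$ be continuous on an open set $V\subseteq\mathbb R^d$ and smooth along every line. Suppose that $|\partial_v^kf|\le B_k$ on $V$ whenever $k\ge1$ and $|v|_1\le1$. Then $f$ is smooth, and $|\partial^\alpha f|\le e^kB_k$ on $V$ for $|\alpha|=k\geq1$.*

*Proof.* Fix a ball $V'\Subset V$. For small $\varepsilon$, let $f_\varepsilon$ be the convolution of $f$ with a nonnegative mollifier of mass one and radius $\varepsilon$. Differentiating under the integral along lines gives $|\partial_v^kf_\varepsilon|\le B_k$ on $V'$. The polarization identity
$$
\partial_{i_1}\cdots\partial_{i_k}=\frac1{2^kk!}\sum_{\eta\in\{\pm1\}^k}\eta_1\cdots\eta_k\,(\eta_1\partial_{i_1}+\dots+\eta_k\partial_{i_k})^k
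$$
then yields $|\partial^\alpha f_\varepsilon|\le (k^k/k!)B_k\le e^kB_k$ on $V'$ for $|\alpha|=k$. Since $f_\varepsilon\to f$ uniformly on $V'$, the Arzelà–Ascoli theorem shows that $f$ is smooth there and obeys the same bounds. ∎

## 4. Proof of the Theorem

Fix an integer $s$ with $2^s\ge2j(j+1)$. Consider a chain
$$
M=M^{(0)}\rightsquigarrow M^{(1)}\rightsquigarrow\dots\rightsquigarrow M^{(s)}=N
$$
in $\mathfrak M$. Iterating the definition of $\rightsquigarrow$ gives a constant $C$, depending only on the chain, such that
$$
m_i^{1/i}\le C\,n_k^{1/k}\qquad(1\le i\le2^sk). \tag{4}
$$

**Claim.** *If $g$ and $h$ satisfy (1) on $V$ with $(M,\sigma,A)$, then $f$ is smooth on $V$ and satisfies (1) there with $(N,\,4eC\sigma,\,A'')$ for some $A''$.*

The function $f$ is continuous, and by Lemma 2 it is smooth along lines. Let $x\in V$, $|v|_1\le1$ and $k\ge1$. Put
$$
q=j(j+1)(k+1),\qquad r=\frac1{2C\sigma\,n_k^{1/k}},\qquad A'=\max\{1,\,A(M_0+1)\}.
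$$
Since $q\le2^sk$, inequality (4) gives $m_i(\sigma r)^i\le2^{-i}$ for $1\le i<q$. By (1) we have $|\partial_v^ig(x)|\le A\sigma^iM_i$. Therefore
$$
\sum_{i<q}\frac{|\partial_v^ig(x)|}{i!}\,r^i\le A\sum_{i<q}m_i(\sigma r)^i\le A',
$$
and the same holds for $h$. Now apply (3) to $y\mapsto f(x+yv)$ at $y=0$. Using $k+1\le2^k$, we obtain
$$
|\partial_v^kf(x)|\le19\,q\,A'\,k!\,r^{-k}\le19\,j(j+1)\,A'\,(4C\sigma)^kN_k .
$$
Lemma 3, together with $|f|=|g|^{1/j}\le A'$, proves the Claim.

Now fix $V\Subset U$.

*Roumieu case.* Since $\mathfrak M$ is totally ordered, $g$ and $h$ satisfy (1) with a common triple $(M,\sigma,A)$. By $(\ast)$ there is a chain starting at $M$. Apply the Claim.

*Beurling case.* Let $N\in\mathfrak M$ and $\tau>0$ be given. By $(\ast)$ there is a chain ending at $N$. Let $M$ be its first term and $C$ its constant. Then $g$ and $h$ satisfy (1) with $M$ and $\sigma=\tau/(4eC)$. By the Claim, $f$ satisfies (1) with $N$ and $\tau$. ∎

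## 5. The weights of Nenning, Rainer and Schindl satisfy $(\ast)$

### 5.1 Regular weight matrices of moderate growth

In [NRS1], the members of a [regular] weight matrix are log-convex sequences with $M_0=1\le M_1$ and $m_k^{1/k}\to\infty$. For $t>0$ one sets
$$
h_m(t)=\min_k m_kt^k,\qquad \overline\Gamma_m(t)=\min\{k: m_kt^k=h_m(t)\},\qquad \underline\Gamma_m(t)=\min\Big\{k:\frac{m_{k+1}}{m_k}\ge\frac1t\Big\}.
$$
Consider two conditions on ordered pairs of sequences.

- The pair $(M,L)$ satisfies $(\Gamma)$ if, for some $C$, we have $\overline\Gamma_\ell(Ct)\le\underline\Gamma_m(t)$ for all $t>0$.
- The pair $(L,N)$ satisfies (mg) if, for some $D$, we have $L_{a+b}\le D^{a+b}N_aN_b$ for all $a,b\ge0$.

In the Roumieu case, regularity requires that each member of $\mathfrak M$ be the first entry of a pair from $\mathfrak M$ satisfying $(\Gamma)$. Moderate growth is the same requirement for (mg). In the Beurling case, "first" is replaced by "second". Regularity also includes a derivation closedness condition, which we do not need. In both cases $(\ast)$ therefore follows from the next lemma.

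**Lemma 4.** *If $(M,L)$ satisfies $(\Gamma)$ and $(L,N)$ satisfies* (mg)*, then $M\rightsquigarrow N$.*

*Proof.* Put $\lambda_k=\sup_{y>0}h_\ell(y)y^{-k}$. Then $0<\lambda_k\le\ell_k$. The sequence $\lambda$ is log-convex, being a supremum of geometric sequences. Also $\lambda_0=1$, because $h_\ell(y)=1$ for large $y$. Hence $\lambda_k^{1/k}$ is nondecreasing.

Fix $i\ge0$, and put $t=m_i/m_{i+1}$, $y=Ct$ and $b=\overline\Gamma_\ell(y)$. By $(\Gamma)$, we have $b\le\underline\Gamma_m(t)\le i$. For every $k$,
$$
\lambda_by^b\le\ell_by^b=h_\ell(y)\le\lambda_ky^k .
$$
So the log-convex sequence $(\lambda_ky^k)_k$ has a minimum at $b$, and is nondecreasing from there on. In particular $\lambda_{i+1}y\ge\lambda_i$, that is, $m_{i+1}/m_i\le C\lambda_{i+1}/\lambda_i$.

Multiplying these inequalities gives $m_i\le C^i\lambda_i$ for all $i$. Thus, for $1\le i\le2k$,
$$
m_i^{1/i}\le C\lambda_i^{1/i}\le C\lambda_{2k}^{1/(2k)}\le C\ell_{2k}^{1/(2k)}\le CD\,n_k^{1/k}.
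$$
The last step uses (mg) and $(2k)!\ge k!^2$. ∎

This completes the proof of [NRS1, Theorems 4.2 and 4.3] and [NRS2, Theorem 1.1]. Taking $\mathfrak M=\{M\}$ gives the Denjoy–Carleman results [NRS1, Theorems 2.2 and 2.5]. The two further applications in [NRS1] can also be read off directly, as follows.

### 5.2 Braun–Meise–Taylor classes

Let $\omega:[0,\infty)\to[0,\infty)$ be a concave weight function; in particular $\log t=o(\omega(t))$. The class $\mathcal E^{[\omega]}$ is defined by local bounds $|\partial^\alpha f|\le A\,\Omega^x_{|\alpha|}$, for some $x>0$ (Roumieu) or for all $x>0$ (Beurling), where
$$
\Omega^x_k=\sup_{t\ge1}t^ke^{-\omega(t)/x}.
$$
These sequences increase with $x$. For $k\ge1$ we have $\Omega^x_k=W(xk)^k$, where $W(y)=\sup_{t\ge1}te^{-\omega(t)/y}$.

For $c\ge1$, concavity gives $\omega(ct)\le c\,\omega(t)$, and hence $W(cy)\ge cW(y)$. It follows that $c^k\Omega^x_k\le\Omega_k^{cx}$. So $\mathcal E^{[\omega]}=\mathcal E^{[\mathfrak M]}$ for $\mathfrak M=\{\Omega^x:x>0\}$. It also follows that, for $1\le i\le2k$,
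$$
\Big(\frac{\Omega^x_i}{i!}\Big)^{1/i}\le e\,\frac{W(xi)}{i}\le e\,\frac{W(2xk)}{2k}\le\frac e2\Big(\frac{\Omega^{2x}_k}{k!}\Big)^{1/k}.
$$
Thus $\Omega^x\rightsquigarrow\Omega^{2x}$, and $(\ast)$ holds for both types. This gives [NRS1, Theorems 3.1 and 3.2].

### 5.3 Intersectable sequences

Let $\Lambda^{\{M\}}$ be the space of sequences $c$ with $|c_k|\le A\sigma^kM_k$ for some $A,\sigma$. If $M$ is *intersectable* in the sense of [NRS1], then $\Lambda^{\{M\}}$ is an intersection of spaces $\Lambda^{\{N\}}$, where $N\ge M$, $N_0=1$ and $n$ is log-convex.

Put $c_0=1$ and $c_k=k!\max_{1\le i\le k}m_i^{k/i}$. For each such $N$ the sequence $n_k^{1/k}$ is nondecreasing, so $c\le N$. Hence $c\in\Lambda^{\{M\}}$, which means that $m_i^{1/i}\le Cm_k^{1/k}$ for some $C$ and all $1\le i\le k$. If $M$ also has moderate growth, then $m_{2k}^{1/(2k)}\le Dm_k^{1/k}$, and so $M\rightsquigarrow M$. This gives [NRS1, Theorem 2.7].

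**Remark.** The remaining statements [NRS1, Theorems 2.3 and 2.6] concern quasianalytic classes in one variable without moderate growth. They are not instances of the main theorem, and are deduced there from earlier work of Thilliez. They do not need Lemma 1. By quasianalyticity, either the germ $g$ is zero or $f=w/u$ as in the proof of Lemma 2. The classes in question are well known to be stable under division by the coordinate and under reciprocals of nonvanishing functions.
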